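\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\it Proof.\/}}{\hfill$\square$\vskip3mm}

\begin{document}
\noindent\textbf{\large The graphs of a universal star-product}
\vskip10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We show that no universal formula for quantizing Poisson structures is
substantially smaller than Kontsevich's. There are at most $n^{(1+o(1))n}$
Kontsevich graphs of order $n$, up to isomorphism. For infinitely many $n$,
every universal star-product uses $n^{(1-o(1))n}$ of them, even when only
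graphs with an oriented cycle are counted. Every finite graph has a subdivision
inside one of these graphs. We also exhibit oriented cycles of every even length,
and strongly connected subgraphs with any number of cycles, that no universal
star-product can avoid, and we compute the weights that are forced.
\end{abstract}

\section{Introduction}
Star-products were introduced in \cite{BFFLS} in order to describe quantization
as a deformation of the product of functions. On the dual of a Lie algebra there
is a short formula for one, due to S.~Gutt \cite{Gu}, which uses only the trees
of the Campbell-Hausdorff series. For an arbitrary Poisson structure on $\R^d$,
M.~Kontsevich \cite{Ko} gave a sum over a much larger family of oriented graphs.
Its weights are hard to evaluate; they were computed up to order six in
\cite{BPP}. There are many other universal formulas, since one can apply
equivalences given by graphs, or let the Grothendieck-Teichm\"uller group act
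\cite{Do}. One would like to know whether one of them is essentially simpler.

G.~Dito \cite{Di99} proved that, in the linear case, an equivalence removes all
graphs with oriented cycles from Kontsevich's formula and leaves Gutt's (see also
\cite{Ka}). He conjectured that cycles could be removed in general. This was
disproved by Dito \cite{Di15} and by T.~Willwacher \cite{Wi14}, by means of an
obstruction at order $\hbar^4$ which goes back to M.~Penkava and P.~Vanhaecke
\cite{PV}. The obstruction has been studied further in \cite{Sh,Wi15,MW}. It shows
that some graph with a cycle is needed. It does not exclude a formula made of
trees and a few kinds of wheels, a formula with planar graphs only, or a formula
with exponentially many terms.

Here we exclude all such formulas. We prove that a universal star-product
involves, on the logarithmic scale and for infinitely many orders, as many graphs
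as there are. We also prove that its graphs contain a subdivision of every finite
graph. Finally, we show that neither the length of the oriented cycles nor the
number of cycles in a strongly connected component can be bounded. In particular,
the even wheels that can be removed in the linear case are forced in general,
with the Bernoulli coefficients of the Duflo isomorphism.

The proofs use neither configuration space integrals nor a classification of
star-products. For the first two results we write a constant Poisson structure in
nonlinear coordinates and compare the universal product with the Moyal product.
Moyal products have expansions over arbitrary graphs, as in the work of
A.~Gracia-Saz \cite{GS}, but an unknown equivalence might cancel these graphs. We
show that it cannot, by combining two facts about the Fourier transform on the
set of subsets of a graph.

Section~2 fixes the terminology. Section~3 contains the comparison with the Moyal
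product. The main results are proved in Section~4. Section~5 deals with cycles
and ends with remarks on what remains open.

\section{Universal star-products}
A \emph{Kontsevich graph} of order $n$ has $n$ aerial vertices and two further
vertices $L$ and $R$. Two edges leave each aerial vertex, and they end at two
other, distinct, vertices. No edge leaves $L$ or $R$. We only consider graphs in
which both $L$ and $R$ receive an edge.

Let $\pi$ be a Poisson structure on $\R^d$. A \emph{term} of a graph $\Gamma$ is
obtained by assigning a coordinate to each edge. An aerial vertex whose edges
carry $y$ and $y'$ has \emph{type} $(y,y')$, and we place the function $\{y,y'\}$
at it. We place $f$ at $L$ and $g$ at $R$, let each edge differentiate the
function at its end, and multiply. The sum of all the terms is $\B_\Gamma(f,g)$.

Isomorphisms of graphs are required to fix $L$ and $R$. Isomorphic graphs give
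the same operator up to sign. We choose one graph in each isomorphism class, with
an ordering of the two edges at each aerial vertex, and discard those whose
operator is identically zero. Let $\mathcal G_n$ be the set of chosen graphs of
order $n$.

\begin{definition}
A universal star-product is a formula
$$
f\ast g=fg+\hbar\{f,g\}+\sum_{n\geq2}\hbar^n
\sum_{\Gamma\in\mathcal G_n}w(\Gamma)\,\B_\Gamma(f,g),\qquad w(\Gamma)\in\R,
$$
which is associative for every smooth Poisson structure on every $\R^d$. A graph
\emph{occurs} in it if its weight $w(\Gamma)$ is not zero.
\end{definition}

Kontsevich's formula is an example. \emph{From now on $\ast$ is an arbitrary
universal star-product.} We write $[f,g]=f\ast g-g\ast f$. We denote by $N(n)$
the number of graphs in $\mathcal G_n$ which occur in $\ast$ and contain an
oriented cycle.

\begin{lemma}\label{upper}
There is a constant $C$ such that $\#\mathcal G_n\leq C^nn^n$, and such that at
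most $C^n$ of these graphs contribute for linear Poisson structures.
\end{lemma}
\begin{proof}
Consider an oriented graph with at most one edge leaving each vertex. Removing an
edge from each cycle leaves a rooted forest, and the graph is recovered by marking
at most one vertex in each tree. So the number of such graphs, up to isomorphism,
grows at most exponentially. A Kontsevich graph is obtained from one of them by
choosing a second edge at each aerial vertex, in at most $n^n$ ways. In the linear
case an aerial vertex can receive at most one edge, and the exponential bound
applies after the edges between aerial vertices are reversed.
\end{proof}

\begin{lemma}\label{moyal}
For a constant Poisson structure, $\ast$ is the Moyal product:
$e^k\ast e^l=e^{\hbar\{k,l\}}e^{k+l}$ for linear forms $k,l$.
\end{lemma}
\begin{proof}
All edges must end at $L$ or $R$. Hence $e^k\ast e^l=c(\hbar\{k,l\})e^{k+l}$ for a
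fixed series $c$ with $c(0)=c'(0)=1$. Associativity for $e^k,e^l,e^{l'}$ with
$\{l,l'\}=0$ gives $c(a)c(b)=c(a+b)$.
\end{proof}

\section{Hamiltonian coordinates}
Let $I$ be a finite ordered set. Take a symplectic vector space with linear
coordinates $u=(u^a)$, and linearly independent linear forms $k_i$, $i\in I$, on
it. If the dimension is large, the numbers $\{k_i,k_j\}$, $i<j$, can be chosen
arbitrarily. We adjoin coordinates $x_i$, $i\in I$, and set
\begin{equation}\label{ham}
\{x_i,f(u)\}=\{e^{k_i},f\},\qquad \{x_i,x_j\}=\{e^{k_i},e^{k_j}\}.
\end{equation}
This bracket is Poisson, because it is constant in the coordinates $u$ and
$z_i=x_i-e^{k_i}$. Its components do not depend on $x$, so an edge carrying $x_i$
has to end at $L$ or $R$. In particular, the functions of $u$ form a subalgebra,
on which $\ast$ is the Moyal product.

For $S\subset I$ put $x_S=\prod_{i\in S}x_i$ and $k_S=\sum_{i\in S}k_i$. Let $K$
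be one more linear form in $u$, and put
$$
\lambda_{ij}=\hbar\{k_i,k_j\}=-\lambda_{ji},\qquad \mu_i=\hbar\{k_i,K\}.
$$
We may treat the $\lambda_{ij}$, $i<j$, and the $\mu_i$ as independent variables.

\begin{lemma}\label{expand}
For disjoint $S,S'\subset I$ we have
\begin{equation}\label{prod}
x_S\ast(x_{S'}e^K)=\sum_{P\subset S,\ Q\subset S'}
a_{P,Q}(\lambda,\mu)\,x_{S\setminus P}\,x_{S'\setminus Q}\,e^{k_P+k_Q+K}.
\end{equation}
Here $a_{\emptyset,\emptyset}=1$, and $a_{P,Q}$ is a power series, independent of
$S$ and $S'$, in the variables whose indices lie in $P\cup Q$. Each element of
$P\cup Q$ appears as an index in each monomial of $a_{P,Q}$.
\end{lemma}
\begin{proof}
In a given term, let $P$ and $Q$ be the sets of those $i$ for which an edge
carrying $x_i$ ends at $L$ and at $R$, respectively. Each $i\in P\cup Q$ belongs
to exactly one aerial vertex, of type $(x_i,u)$ or $(x_i,x_j)$, and this vertex
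carries the factor $e^{k_i}$. By the Leibniz rule, each edge carrying some $u^a$
selects one of the exponentials at its end, of which there are at most two.

Now sum over the indices $a$ and attach one factor $\hbar$ to each aerial vertex.
Each aerial vertex then contributes exactly one variable, up to sign:
\begin{itemize}
\item[i)] a vertex of type $(x_i,x_j)$ gives $\lambda_{ij}$;
\item[ii)] a vertex of type $(x_i,u)$ gives $\lambda_{ij}$ or $\mu_i$, according
as it selects $e^{k_j}$ or $e^K$;
\item[iii)] a vertex of type $(u,u)$ receives no edge, and gives $\lambda_{ij}$ or
$\mu_i$, according as it selects $e^{k_i},e^{k_j}$ or $e^{k_i},e^K$.
\end{itemize}
All the assertions follow.
\end{proof}

\begin{lemma}\label{T}
There is an $\R[[\hbar]]$-algebra homomorphism $T$ from
$(C^\infty(u)[x][[\hbar]],\ast)$ to the Moyal algebra $C^\infty(u)[[\hbar]]$ such
that
\begin{equation}\label{E}
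T(x_Se^K)=E_S(\lambda,\mu)\,e^{k_S+K}.
\end{equation}
Here $E_S$ is a power series with constant term $1$ in the variables whose
indices lie in $S$. The family $(E_S)$ is equivariant under permutations of $I$.
\end{lemma}
\begin{proof}
We first show that the $z_i$ are central. A term of $x_i\ast u^a$ or of
$u^a\ast x_i$ has one vertex of type $(x_i,u)$, whose edges end at $L$ and $R$.
There is then no room for a vertex of type $(u,u)$. Hence
$[x_i,u^a]=2\hbar\{e^{k_i},u^a\}=[e^{k_i},u^a]$. So $z_i$ commutes with all
polynomials in $u$. As the cochains are bidifferential, it commutes with all
functions of $u$. The element $[z_i,z_j]$ is a constant multiple of $e^{k_i+k_j}$
and commutes with every $u^a$. It therefore vanishes, since $k_i+k_j\neq0$.

We thus get a homomorphism from the $\hbar$-adically completed polynomial ring in
the $z_i$ over the Moyal algebra to $C^\infty(u)[x][[\hbar]]$. It is an isomorphism
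modulo $\hbar$, hence an isomorphism. Define $T$ by setting all $z_i$ equal to
zero, so that $T(x_i)=e^{k_i}$.

For $j\in S$, Eq.~(\ref{prod}) expresses $x_Se^K$ as
$x_j\ast(x_{S\setminus j}e^K)$ minus terms of lower degree in $x$, whose
coefficients have no constant term. This gives Eq.~(\ref{E}) by induction. The
series $E_S$ is determined by Eq.~(\ref{E}), whence the equivariance.
\end{proof}

Apply $T$ to Eq.~(\ref{prod}) with $K=0$. Writing $A=P\cup Q$, we obtain
\begin{equation}\label{master}
E_S(\lambda,0)\,E_{S'}(\lambda,0)\,
\exp\Bigl(\sum_{i\in S,\,j\in S'}\lambda_{ij}\Bigr)
=\sum_{P,Q}a_{P,Q}(\lambda,0)\,E_{(S\cup S')\setminus A}(\lambda,\mu^A),
\end{equation}
where $\mu^A_i=\sum_{j\in A}\lambda_{ij}$. We know almost nothing about the series
$E_S$. What matters is that, for given $S\cup S'$ and $A$, the last factor does
not depend on the partition into $S$ and $S'$.

\subsection{Visible multigraphs}
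From now on $I=V\sqcup\{\alpha,\beta\}$. Multigraphs are unoriented and have no
edge from a vertex to itself. If $H$ is a multigraph on $A\subset V$, with $m_{ij}$
edges between $i$ and $j$, we put $\lambda^H=\prod_{i<j}\lambda_{ij}^{m_{ij}}$. We
write $H[S]$ for the multigraph induced on $S$.

\begin{definition}
A multigraph $H$ on $A\subset V$ is \emph{visible} if, for some partition
$A=P\sqcup Q$, the monomial $\lambda_{\alpha\beta}^3\lambda^H$ has a nonzero
coefficient in $a_{P\cup\alpha,\,Q\cup\beta}(\lambda,0)$.
\end{definition}

\begin{lemma}\label{visible}
Let $H$ be a visible multigraph on $A$ with $n-3$ edges. Then there is an
occurring graph $\Gamma\in\mathcal G_n$ with an oriented cycle, and a map
$\varphi$ from $A$ to the aerial vertices of $\Gamma$, with the following
properties.
\begin{itemize}
\item[i)] The fibres of $\varphi$ have at most two elements.
\item[ii)] If $i,j$ are adjacent in $H$ and $\varphi(i)\neq\varphi(j)$, then
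$\varphi(i)$ and $\varphi(j)$ are joined by an edge, or they are the two targets
of a vertex outside $\varphi(A)$.
\end{itemize}
Moreover, there are at most $9^n(|V|+2)!\,N(n)$ visible multigraphs with $n-3$
edges.
\end{lemma}
\begin{proof}
The monomial $\lambda_{\alpha\beta}^3\lambda^H$ comes from a term of an occurring
graph $\Gamma$ of order $n$. Let $\varphi(i)$ be the vertex to which $i$ belongs.
Properties i) and ii) follow from the list in the proof of Lemma~\ref{expand}.

A vertex of type $(x_\alpha,x_\beta)$ would allow only the first power of
$\lambda_{\alpha\beta}$. No other variable with an index $\alpha$ or $\beta$ is
present. So $\alpha$ and $\beta$ belong to vertices of types $(x_\alpha,u)$ and
$(x_\beta,u)$, and each of these sends an edge to the other. This is an oriented
cycle.

To recover $H$ from $\Gamma$, it suffices to say for each of the $2n$ edges
whether it carries an $x_i$ or, if not, which exponential it selects, and then to
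label the former edges by distinct elements of $I$. This gives the bound.
\end{proof}

For a multigraph $H$ on $A\subset V$, let $\eta(H)$ be the coefficient of
$\lambda^H$ in $E_{A\cup\alpha}(\lambda,0)$. It is also the coefficient in
$E_{A\cup\beta}(\lambda,0)$, and it equals $1$ if $H$ has no edges.

Let $G$ be a multigraph on $W\subset V$ with multiplicities $m_{ij}$. For
$S\subset W$ define
\begin{equation}\label{M}
M_G(S)=\eta(G[S])\,\eta(G[W\setminus S])
\prod_{i\in S,\ j\in W\setminus S}\frac{\sigma_{ij}^{m_{ij}}}{m_{ij}!},
\end{equation}
where $\sigma_{ij}=1$ if $i<j$ and $\sigma_{ij}=-1$ if $i>j$. Its Fourier
coefficients are defined by
$M_G(S)=\sum_{B\subset W}\widehat M_G(B)(-1)^{|B\cap S|}$.

\begin{lemma}\label{fourier}
Let $O$ be the set of vertices of odd degree in $G$, and suppose that $M_G$ is not
identically zero.
\begin{itemize}
\item[i)] There is a set $A$ such that $G[A]$ is visible and $M_G$ is nonzero at
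$2^{|W|-|A|}$ or more points.
\item[ii)] There are sets $A,A'$ such that $G[A]$ and $G[A']$ are visible and
$O\subset A\cup A'$.
\end{itemize}
\end{lemma}
\begin{proof}
Write Eq.~(\ref{master}) for the sets $S\cup\alpha$ and $(W\setminus S)\cup\beta$,
and take the coefficient of $\lambda_{\alpha\beta}^3\lambda^G$. On the left we get
$M_G(S)/6$. In each summand on the right, the first factor involves only pairs of
indices inside $P\cup Q$, and the second involves only the remaining pairs. So the
coefficient of a summand is a product of two coefficients.

If $P\cup Q$ contains exactly one of $\alpha,\beta$, the first coefficient is zero
by the last assertion of Lemma~\ref{expand}. If it contains neither, the second is
zero: exchanging $\alpha$ and $\beta$ preserves the series and changes the sign of
the monomial. Thus $M_G$ is a sum, over sets $A\subset W$ with $G[A]$ visible, of
functions of $S\cap A$ alone. Consequently,
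\begin{equation}\label{support}
\widehat M_G(B)\neq0\quad\Longrightarrow\quad
G[A]\mbox{ is visible for some }A\supset B.
\end{equation}

For i) we use the usual bound on the support of a polynomial of low degree
(cf.~\cite{NS}). Take $B$ maximal with $\widehat M_G(B)\neq0$. For every
$S_0\subset W\setminus B$,
$$
\sum_{S\subset B}(-1)^{|S|}M_G(S_0\cup S)=2^{|B|}\widehat M_G(B)\neq0 .
$$
So $M_G$ is nonzero at $2^{|W|-|B|}$ or more points, and (\ref{support}) applies.

For ii), note that the number of edges between $S$ and $W\setminus S$ has the
parity of $|O\cap S|$. By Eq.~(\ref{M}),
$M_G(W\setminus S)=(-1)^{|O\cap S|}M_G(S)$. This means that
$\widehat M_G(B\triangle O)=(-1)^{|B|}\widehat M_G(B)$, where $\triangle$ is the
symmetric difference. Take $B$ with $\widehat M_G(B)\neq0$, and apply
(\ref{support}) to $B$ and to $B\triangle O$.
\end{proof}

\section{The number of graphs}
Let $V=V_1\sqcup V_2\sqcup V_3$, where each part has $v\geq4$ elements. We call
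$A\subset V$ \emph{spread} if it has at least $v/32$ elements in each of two
different parts.

\begin{lemma}\label{key}
Let $X$ be a simple graph on $V$ with no edge inside a part. There is a spread set
$A$ and a visible multigraph on $A$ which is obtained from $X[A]$ by adding at most
$3v$ edges.
\end{lemma}
\begin{proof}
Let $G=X[V_1\cup V_2]$. Then $M_G(V_1)=\pm1$, so Lemma~\ref{fourier}~i) provides a
set $A$. If it is spread, we are done. Otherwise $|A|<v+v/32$, and $M_G$ is nonzero
at more than $2^{31v/32}$ points.

Call a subset of $V_1\cup V_2$ balanced if it has at least $v/16$ elements in each
of $V_1$ and $V_2$. Suppose that neither $S$ nor its complement is balanced. Then
$S$ has fewer than $v/16$ elements in one part and misses fewer than $v/16$
elements of the other. The number of such $S$ is at most
$$
2\Bigl(\sum_{i\leq v/16}\binom vi\Bigr)^2\leq2(16e)^{v/8}<2^{31v/32}.
$$
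So $M_G(S)\neq0$ for some $S$ which is balanced or has a balanced complement. By
Eq.~(\ref{M}), there is a balanced set $U$ with $\eta(X[U])\neq0$.

Now consider $X[U\cup V_3]$, and fix $b\in U$ and $c\in V_3$. Add an edge to $b$
from each vertex of even degree in $V_3\setminus c$. After that, add an edge to $c$
from each vertex of even degree in $U$. We have added at most $3v$ edges, all
between $U$ and $V_3$. In the resulting multigraph $G'$, every vertex other than
$c$ has odd degree.

Since $G'[U]=X[U]$ and $G'[V_3]$ has no edges, $M_{G'}(U)\neq0$. By
Lemma~\ref{fourier}~ii), there are visible multigraphs $G'[A]$ and $G'[A']$ such
that $A\cup A'$ has at least $v/16$ elements in each of the three parts. In each
part, one of $A,A'$ has at least $v/32$ elements. The same set does so for two of
the parts, and that set is spread.
\end{proof}

\begin{theorem}\label{minor}
Let $\ast$ be a universal star-product and let $F$ be a finite simple graph. There
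is a graph occurring in $\ast$ which has an oriented cycle and whose aerial part,
with orientations forgotten, contains a subdivision of $F$.
\end{theorem}
\begin{proof}
Let $t\geq1$ bound the numbers of vertices and of edges of $F$. Then the complete
bipartite graph $K_{t,t}$ contains a subdivision of $F$. Apply Lemma~\ref{key} to
the complete tripartite graph with $v=96t$. We get a visible multigraph containing
$K_{3t,3t}$. Let $\Gamma$ and $\varphi$ be as in Lemma~\ref{visible}.

Choose $t$ vertices with distinct images on the first side of $K_{3t,3t}$. At least
$2t$ vertices of the second side avoid these images, and among them we can choose
$t$ with distinct images. By Lemma~\ref{visible}~ii), the $2t$ images are the
branch vertices of a subdivision of $K_{t,t}$ in $\Gamma$.
\end{proof}

\begin{theorem}\label{count}
Let $\ast$ be a universal star-product and let $0<\varepsilon<1$. For every
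sufficiently large $m$ there is an order $n$, with $m\leq n\leq2\cdot10^4\,m$, such
that
$$
N(n)>n^{(1-\varepsilon)n}.
$$
\end{theorem}
\begin{proof}
Fix an integer $D\geq2^{15}/\varepsilon$ and put $v=\lceil2048\,m/D\rceil$. For
large $m$, the interval $\mathcal I=[Dv/2048,\,5Dv]$ is contained in
$[m,\,2\cdot10^4m]$. Suppose that $N(n)\leq n^{(1-\varepsilon)n}$ for all
$n\in\mathcal I$.

Choose $X$ at random, joining each pair of vertices in different parts
independently with probability $D/v$. The expected number of edges is $3Dv$. A
given spread set spans at least $Dv/1024$ edges on average. By Chernoff's
inequality, it spans fewer than $Dv/2048$ with probability at most
$e^{-Dv/8192}\leq e^{-4v}$. There are $8^v$ subsets of $V$. Hence, with probability
tending to $1$, the graph $X$ has at most $4Dv$ edges and every spread set spans at
least $Dv/2048$ edges.

For such an $X$, Lemma~\ref{key} gives some $n\in\mathcal I$ and a visible
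multigraph with $n-3$ edges, at least $n-4v$ of which are distinct edges of $X$. A
given multigraph has at most $2^n$ sets of edges. By Lemma~\ref{visible}, the
probability of this event for a given $n$ is at most
$$
2^n\cdot9^n(3v+2)!\,N(n)\Bigl(\frac Dv\Bigr)^{n-4v}
\leq(90D^2)^n\,4^{4v}\,v^{8v-\varepsilon n}
\leq\bigl(180D^2v^{-\varepsilon/2}\bigr)^n .
$$
We have used $(3v+2)!\leq(4v)^{4v}$, $n\leq5Dv$ and $\varepsilon n\geq16v$. The sum
of these bounds over $n\in\mathcal I$ tends to $0$ as $v\to\infty$. This is a
contradiction for large $m$.
\end{proof}

Together with Lemma~\ref{upper}, the two theorems give:

\begin{corollary}
For every universal star-product,
$$
\limsup_{n\to\infty}\frac{\log N(n)}{n\log n}=1 .
$$
No universal star-product consists of planar graphs, of graphs of bounded genus, or
of graphs of bounded tree-width.
\end{corollary}

\section{Cycles}
The oriented cycles found so far have length two. We now show that more
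complicated ones are also unavoidable.

\subsection{Chains}
For $k\geq1$, let $\Lambda_k$ be the following graph of order $2k+1$. Its aerial
vertices are $v_0,\ldots,v_k$ and $s_1,\ldots,s_k$. Its edges are $v_0\to L$,
$v_k\to R$ and, for $1\leq l\leq k$,
$$
v_{l-1}\to v_l,\qquad v_l\to v_{l-1},\qquad s_l\to v_{l-1},\qquad s_l\to v_l .
$$
The $v_l$ form a strongly connected component with $k$ oriented cycles.

To detect $\Lambda_k$, take coordinates $p_i,q_i$, $0\leq i\leq k+1$, and put
$h_l=\epsilon_l\exp(t_lq_l+p_{l+1})$ for $0\leq l\leq k$, where $\epsilon_l$ and
$t_l$ are parameters. Set $\{p_i,p_j\}=\{q_i,q_j\}=0$ and $\{p_i,q_j\}=\pi_{ij}$,
where
$$
\pi_{ij}=h_i\cdots h_{j-1}\ \ (i<j),\qquad\pi_{ii}=1,\qquad\pi_{ij}=0\ \ (i>j).
$$
The Jacobi identity holds because
$$
\{p_i,\pi_{mj}\}=\sum_{l<j}t_l\,\pi_{il}\pi_{ml}\pi_{lj},\qquad
\{\pi_{ij},q_m\}=\sum_{l>i}\pi_{il}\pi_{lj}\pi_{lm}
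$$
are symmetric in $(i,m)$ and in $(j,m)$, respectively. Each order of $\ast$ is
polynomial in the $\epsilon_l$, so we may work modulo all $\epsilon_l^2$.

\begin{lemma}\label{sinh}
Modulo the $\epsilon_l^2$,
$$
[p_0,q_{k+1}]=2\hbar\,\pi_{0,k+1}\prod_{l=1}^k\frac{\sinh\hbar t_l}{\hbar t_l}.
$$
\end{lemma}
\begin{proof}
To a vertex of type $(p_a,q_b)$ attach the interval of integers $[a,b)$. In a
nonzero term these intervals are disjoint. The coordinate $p_a$ appears only in
$h_{a-1}$, and $q_b$ only in $h_b$. This gives the following rule: \emph{if $[a,b)$
is a maximal nonempty interval in their union, then an edge carrying $p_a$ and an
edge carrying $q_b$ end at $L$ or $R$.}

It follows that $[p_i,p_j]=0$ and $[p_i,q_{i+1}]=2\hbar h_i$. It also follows that
$[p_i,q_{k+1}]=2\hbar c_i\pi_{i,k+1}$ for $i\leq k$, where $c_i$ depends only on
$\hbar$ and the $t_l$, and $c_k=1$.

Fix $i<k$, set $\epsilon_l=0$ for $l<i$, and write $q=q_{i+1}$, $t=t_{i+1}$. The
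Jacobi identity for $p_i,p_{i+1},q_{k+1}$ reads
\begin{equation}\label{jac}
c_i\,[p_{i+1},\pi_{i,k+1}]=c_{i+1}\,[p_i,\pi_{i+1,k+1}].
\end{equation}
The function $\pi_{i,k+1}$ already contains all the remaining $\epsilon_l$. So the
commutator on the left is a Moyal commutator, equal to $2\hbar t\,\pi_{i,k+1}$.

In the commutator on the right we may set $\epsilon_l=0$ for $l>i$ in the Poisson
structure. By the rule, $\ast$ is then the Moyal product on functions independent
of $p_i$. Write $\pi_{i+1,k+1}=e^{tq}F$, where $F$ involves only coordinates of
index at least $i+2$. The derivation $[p_i,\cdot\,]$ kills $F$ and sends $q$ to
$2\hbar h_i$. Therefore
$$
[p_i,e^{tq}]=2\hbar\int_0^te^{sq}\ast h_i\ast e^{(t-s)q}\,ds
=2\hbar h_ie^{tq}\int_0^te^{\hbar(t-2s)}\,ds=2\sinh(\hbar t)\,h_ie^{tq}.
$$
So Eq.~(\ref{jac}) becomes $\hbar t\,c_i=\sinh(\hbar t)\,c_{i+1}$, and the lemma
follows.
\end{proof}

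\begin{theorem}\label{chain}
In every universal star-product, $\Lambda_k$ has weight $\pm6^{-k}$ for all
$k\geq1$. The sign depends only on the ordering of its edges.
\end{theorem}
\begin{proof}
By Lemma~\ref{sinh}, the coefficient of
$\hbar^{2k+1}t_1^2\cdots t_k^2\,\pi_{0,k+1}$ in $[p_0,q_{k+1}]$ is $2\cdot6^{-k}$.

A factor $t_l$ is produced by an edge carrying $q_l$ which ends at the vertex
containing $h_l$. Such an edge starts either at a vertex of type $(p_a,q_l)$ with
$a<l$, or at a constant vertex of type $(p_l,q_l)$ whose other edge ends at the
vertex containing $h_{l-1}$. In both cases $h_{l-1}$ and $h_l$ lie in different
vertices. So each $h_l$ has its own vertex $v_l$, of type $(p_l,q_{l+1})$, and the
edges of the $v_l$ are determined. The second factor $t_l$ requires exactly one
constant vertex $s_l$.

Thus only $\Lambda_k$ contributes. It does so through one term in
$p_0\ast q_{k+1}$ and one in $q_{k+1}\ast p_0$, each with coefficient
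$\pm w(\Lambda_k)$.
\end{proof}

For $k=1$, the factor $1/6$ is that of the third order term of the Moyal bracket,
the term behind Groenewold's obstruction \cite{Gr}.

\subsection{Wheels}
For $r\geq2$ put
$\tau^{i_1\cdots i_r}=\partial_{j_r}\pi^{i_1j_1}\,\partial_{j_1}\pi^{i_2j_2}\cdots
\partial_{j_{r-1}}\pi^{i_rj_r}$, where repeated indices are summed. Let $a_r$ and
$b_r$ be the weights in $\ast$ of the operators
\begin{equation}\label{wheels}
\tau^{i_1\cdots i_r}\,\partial_{i_1\cdots i_r}\pi^{lm}\,\partial_lf\,\partial_mg
\qquad\mbox{and}\qquad
\tau^{i_1\cdots i_r}\,\partial_{i_1}f\,\partial_{i_2\cdots i_r}g .
\end{equation}
Both graphs have an oriented cycle of length $r$. The second is the wheel
$\Gamma_1^{(r)}$ of \cite{Di99}.

Let $\g$ be a finite-dimensional Lie algebra. On $\g^\ast$ the operator
$D_r=\tau^{i_1\cdots i_r}\partial_{i_1\cdots i_r}$ has constant coefficients, and
its symbol is $\Tr(\ad_X^r)$. Let $\ast^G$ be the Gutt star-product, normalized by
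$X\ast^GY-Y\ast^GX=2\hbar\{X,Y\}$ for linear $X,Y$, and let $B_r$ be the Bernoulli
numbers. We use two known results.
\begin{itemize}
\item[i)] \cite[Theorem~2, Lemmas~2 and~3]{Di99}. The map $\rho$ defined by
$\rho(X^k)=X^{\ast k}$ for linear $X$ satisfies
$\rho(f\ast^Gg)=\rho(f)\ast\rho(g)$. The proof given there does not use the values
of the weights of order at least two.
\item[ii)] (M.~Duflo \cite{Du}.) The operator
$J=\exp\bigl(\sum_{r\ \mathrm{even}}\frac{2^{r-1}B_r}{r\cdot r!}\hbar^rD_r\bigr)$
satisfies $J(z_1z_2)=Jz_1\ast^GJz_2$ for invariant polynomials $z_1,z_2$.
\end{itemize}

\begin{lemma}\label{duflo}
There is a universal series
$$
\Phi=1+\sum_{r\geq2}\Bigl(a_r-\frac{b_r}r\Bigr)\hbar^rD_r
+(\mbox{products of two or more }D_j)
$$
such that $\Phi(z_1z_2)=\Phi z_1\ast^G\Phi z_2$ for every $\g$ and all invariant
polynomials $z_1,z_2$.
\end{lemma}
\begin{proof}
Adjoin to $\g^\ast$ five coordinates $y_1,y_2,y_3,s,t$. Let the only new nonzero
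brackets be
$$
\{y_1,y_2\}=z_1s,\qquad\{s,y_3\}=z_2,\qquad\{y_1,y_3\}=t,\qquad\{t,y_2\}=z_1z_2 .
$$
As the $z_i$ are Casimir functions, the only Jacobi identity to check is
$\{\{y_1,y_2\},y_3\}=\{\{y_1,y_3\},y_2\}$, and it holds.

An edge carrying some $y_i$ must end at $L$ or $R$. An edge carrying $s$
(resp.~$t$) must end there or at a vertex of type $(y_1,y_2)$ (resp.~$(y_1,y_3)$).
It follows that $[y_2,y_3]=0$. For $f,g$ on $\g^\ast$, it also follows that
$[f,y_3]=0$, that $f\ast s=fs$, and that $f\ast g$ is the product on $\g^\ast$.

In the commutator of each of the four pairs displayed above, a nonzero term has
exactly one vertex of a new type, and its edges end at $L$ and $R$. Each of the
other vertices is linear, so it receives at most one edge, and it sends at most one
edge to the new vertex. By counting edges, these vertices form disjoint cycles, and
each of them sends one edge to the new vertex. Hence
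$$
[y_1,y_2]=2\hbar(\Theta z_1)s,\quad[s,y_3]=2\hbar\,\Theta z_2,\quad
[y_1,y_3]=2\hbar t,\quad[t,y_2]=2\hbar\,\Theta(z_1z_2),
$$
for one and the same series $\Theta=1+\sum a_r\hbar^rD_r+(\mbox{products})$. The
identity $[[y_1,y_2],y_3]=[[y_1,y_3],y_2]$ now gives
$\Theta z_1\ast\Theta z_2=\Theta(z_1z_2)$.

Next let $X$ be linear on $\g^\ast$ and let $\theta\in\R$. In $X\ast e^{\theta X}$,
a vertex with edges to both $L$ and $R$ gives zero by antisymmetry. The same count
shows that only unions of cycles remain. So
$$
X\ast e^{\theta X}=\Bigl(X+\sum_{r\geq2}\hbar^r\theta^{r-1}\phi_r(X)\Bigr)
e^{\theta X},
$$
where $\phi_r(X)$ is $b_r\Tr(\ad_X^r)$ plus products of traces. Integrating in
$\theta$, we get $\rho(e^X)=\exp(\sum_r\hbar^r\phi_r(X)/r)\,e^X$. The series
$\Phi=\rho^{-1}\Theta$ has the required properties.
\end{proof}

\begin{theorem}\label{bern}
In every universal star-product and for every even $r\geq2$,
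$$
a_r-\frac{b_r}r=\frac{2^{r-1}B_r}{r\cdot r!}\neq0 .
$$
In particular, at least one of the two graphs in Eq.~(\ref{wheels}) occurs.
\end{theorem}
\begin{proof}
Let $\g$ have the basis $h,c,p_i,q_i$, $1\leq i\leq r/2$, with nonzero brackets
$\{h,p_i\}=\nu_ip_i$, $\{h,q_i\}=-\nu_iq_i$ and $\{p_i,q_i\}=c$. The polynomial
$z=ch+\sum\nu_ip_iq_i$ is invariant, and
$D_j=\sum_i(\nu_i^j+(-\nu_i)^j)\,\partial_h^j$.

The operator $J^{-1}\Phi$ preserves $\R[c,z][[\hbar]]$. By Lemma~\ref{duflo} and
Duflo's theorem, it is multiplicative on this algebra. At each order in $\hbar$
this is a polynomial identity in the $\nu_i$, so it also holds for complex $\nu_i$.

Choose them so that the $\pm\nu_i$ are the $r$-th roots of unity. Then $D_j=0$ for
$j<r$ and $D_r=r\,\partial_h^r$. Hence
$J^{-1}\Phi=1+\gamma\hbar^rD_r+O(\hbar^{r+1})$, where $\gamma$ is the difference
between the two sides of the asserted equality. So $\gamma D_r$ is a derivation of
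$\C[c,z]$. But $D_rz=0$, whereas $D_r(z^r)=r\cdot r!\,c^r\neq0$. Therefore
$\gamma=0$.
\end{proof}

\subsection{Remarks}
It was observed in \cite{Di99} that linear Poisson structures impose no condition
on the weights $b_r$. Theorem~\ref{bern} shows the price of this freedom: if an
equivalence removes an even wheel from the second graph of Eq.~(\ref{wheels}), the
wheel appears in the first. By Theorem~\ref{chain} or Theorem~\ref{bern}, no finite
list of strongly connected components is enough for a universal formula.

The results have three limitations. Theorem~\ref{count} gives the lower bound along
a sequence of orders with bounded ratios, and we have not proved it for every large
order. Theorem~\ref{bern} says nothing about odd $r$. Finally,
Theorem~\ref{minor} ignores orientations. We do not know whether the strongly
connected components themselves must contain a subdivision of every graph.

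\begin{thebibliography}{99}
\bibitem{BPP} P.~Banks, E.~Panzer and B.~Pym, Multiple zeta values in deformation
quantization, \emph{Invent. Math.} \textbf{222} (2020).
\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz and
D.~Sternheimer, Deformation theory and quantization I, II, \emph{Ann. Physics}
\textbf{111} (1978).
\bibitem{Di99} G.~Dito, Kontsevich star product on the dual of a Lie algebra,
\emph{Lett. Math. Phys.} \textbf{48} (1999).
\bibitem{Di15} G.~Dito, The necessity of wheels in universal quantization formulas,
\emph{Comm. Math. Phys.} \textbf{338} (2015).
\bibitem{Do} V.~Dolgushev, Stable formality quasi-isomorphisms for Hochschild
cochains, \emph{M\'em. Soc. Math. Fr.} \textbf{168} (2021).
\bibitem{Du} M.~Duflo, Op\'erateurs diff\'erentiels bi-invariants sur un groupe de
Lie, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{10} (1977).
\bibitem{GS} A.~Gracia-Saz, The symbol of a function of a pseudodifferential
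operator, \emph{Ann. Inst. Fourier} \textbf{55} (2005).
\bibitem{Gr} H.~J.~Groenewold, On the principles of elementary quantum mechanics,
\emph{Physica} \textbf{12} (1946).
\bibitem{Gu} S.~Gutt, An explicit $\ast$-product on the cotangent bundle of a Lie
group, \emph{Lett. Math. Phys.} \textbf{7} (1983).
\bibitem{Ka} V.~Kathotia, Kontsevich's universal formula for deformation
quantization and the Campbell-Baker-Hausdorff formula, \emph{Internat. J. Math.}
\textbf{11} (2000).
\bibitem{Ko} M.~Kontsevich, Deformation quantization of Poisson manifolds,
\emph{Lett. Math. Phys.} \textbf{66} (2003).
\bibitem{MW} S.~Merkulov and T.~Willwacher, An explicit two step quantization of
Poisson structures and Lie bialgebras, \emph{Comm. Math. Phys.} \textbf{364}
(2018).
\bibitem{NS} N.~Nisan and M.~Szegedy, On the degree of Boolean functions as real
polynomials, \emph{Comput. Complexity} \textbf{4} (1994).
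\bibitem{PV} M.~Penkava and P.~Vanhaecke, Deformation quantization of polynomial
Poisson algebras, \emph{J. Algebra} \textbf{227} (2000).
\bibitem{Sh} B.~Shoikhet, An $L_\infty$ algebra structure on polyvector fields,
arXiv:0805.3363.
\bibitem{Wi14} T.~Willwacher, The obstruction to the existence of a loopless star
product, \emph{C. R. Math. Acad. Sci. Paris} \textbf{352} (2014).
\bibitem{Wi15} T.~Willwacher, The oriented graph complexes, \emph{Comm. Math.
Phys.} \textbf{334} (2015).
\end{thebibliography}
\end{document}
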